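\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{When are Reed--Solomon codes optimal traceability codes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $k$-traceability code lets a distributor identify one of at most $k$ colluding users by finding a codeword nearest to their forgery. Let $M_{k,n}(q)$ be the maximum size of such a code of length $n$ over $q$ symbols, and let $t=\lceil n/k^2\rceil$. Reed--Solomon codes give $M_{k,n}(q)\ge(1-o(1))q^t$ as $q\to\infty$, and in 2010 Blackburn, Etzion and Ng asked how good this construction is. Chen recently proved that its exponent is optimal. We decide, for every length and every $k$ above an absolute constant, whether its leading constant is optimal too: $M_{k,n}(q)=(1+o(1))q^t$ if and only if $n$ is congruent to one of $1,\ldots,k$ modulo $k^2$. The main tool is an isoperimetric inequality for near-perfect packings whose constants do not depend on $t$. We also prove that $M_{2,4}(q)\le 3q$, with equality when $3\mid q$, which improves a bound of Owen and Ng.
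\end{abstract}

\section{Introduction}

\noindent Let $[q]=\{1,\ldots,q\}$. For words $x,y\in[q]^n$, write $A(x,y)=\{i\in[n]:x_i=y_i\}$. A word $y$ is a {\it descendant} of a set $P\s[q]^n$ if in each position it agrees with some member of $P$. We say that $P$ {\it frames} a word $z\notin P$ if some descendant $y$ of $P$ satisfies $|A(y,z)|\ge|A(y,x)|$ for all $x\in P$. A code $\C\s[q]^n$ is a {\it $k$-traceability code} if no set of at most $k$ codewords frames another codeword.

These codes come from the traitor tracing schemes of Chor, Fiat and Naor \cite{CFN}. Each user holds a codeword, and a coalition can forge any descendant of its codewords. Traceability guarantees that every codeword nearest to the forgery belongs to the coalition. See Staddon, Stinson and Wei \cite{SSW} for the relations with other fingerprinting codes.

Let $M_{k,n}(q)$ be the maximum size of a $k$-traceability code in $[q]^n$. Throughout, $k\ge2$ and $n$ are fixed, asymptotic notation refers to $q\to\infty$, and we write
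\begin{equation}\label{eq:n}
n=k^2(t-1)+\rho,\qquad t=\lceil n/k^2\rceil,\qquad 1\le\rho\le k^2.
\end{equation}
A code in which any two words agree in at most $t-1$ positions is a $k$-traceability code \cite{CFN,SSW}. Reed--Solomon codes therefore give $M_{k,n}(q)\ge(1-o(1))q^t$. Blackburn, Etzion and Ng \cite{BEN} asked when this error-correcting construction produces good codes. They showed that its exponent is optimal for $k=2$, and Shangguan, Ma and Ge \cite{SMG} did so for $k=3$. The general case was recently settled with the sunflower lemma.

\begin{theorem}[Chen \cite{Chen}]
For all fixed $k$ and $n$, $M_{k,n}(q)=O(q^t)$.
\end{theorem}

The leading constant is a separate problem, posed for $k=2$ as Question 3 in \cite{BEN}. The closest results we know of concern short codes:
\begin{itemize}
\item there are $2$-traceability codes of length $3$ with $(3/2-o(1))q$ words \cite{BEN};
\item there are $k$-traceability codes of length $k+1$ with $(1+1/k-o(1))q$ words \cite{ON};
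\item $M_{2,4}(q)\le 4q-3$ \cite{ON}.
\end{itemize}
So the error-correcting construction can sometimes be beaten. In sharp asymptotic form, the question of Blackburn, Etzion and Ng is the following.

\begin{question}\label{que}
For which $k$ and $n$ is $M_{k,n}(q)=(1+o(1))q^t$?
\end{question}

We answer Question~\ref{que} for all $n$ once $k$ exceeds an absolute constant. For the remaining values of $k$ we answer it except when $t\ge2$ and $2\le\rho\le k$.

\subsection{Main results}

\noindent We begin with a construction, which extends the first two examples above to all lengths.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $s=\lceil\rho/k\rceil$ and $n'=k^2(t-1)+k(s-1)+1$. Then
$$M_{k,n}(q)\ge(1-o(1))\frac{\binom{n'}{t}}{\binom{n'-s+1}{t}}\,q^t.$$
\end{theorem}

The coefficient exceeds $1$ exactly when $\rho>k$. Our main theorem shows that, for large $k$, no constant factor can be gained at any other length.

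\begin{theorem}\label{thm:upper}
If $k\ge10^8$ and $\rho\le k$, then $M_{k,n}(q)\le q^t+O(q^{t-1})$.
\end{theorem}

The threshold $10^8$ has not been optimized. What matters is that it does not depend on $n$. The two theorems give the following dichotomy.

\begin{corollary}\label{cor}
Let $k\ge10^8$ and $n\ge1$. Then $M_{k,n}(q)=(1+o(1))q^{\lceil n/k^2\rceil}$ if and only if $n$ is congruent to one of $1,\ldots,k$ modulo $k^2$.
\end{corollary}

The proof of Theorem~\ref{thm:upper} has two parts. First, using sunflowers as Chen \cite{Chen} does, we attach to almost every codeword a set of fewer than $k$ positions, its kernel, such that any $t$ positions outside the kernel identify the codeword. Counting such identifying subsequences is a standard method for frameproof codes \cite{Bla} and traceability schemes \cite{GM}. Here it gives a bound for every $k$.

\begin{proposition}\label{pro:all}
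If $k\ge2$ and $\rho\le k$, then $M_{k,n}(q)\le\frac{\binom nt}{\binom{n-\rho+1}{t}}q^t+O(q^{t-1})$. In particular, $M_{k,n}(q)=(1+o(1))q^t$ whenever $n\equiv1\pmod{k^2}$.
\end{proposition}

This count leaves room for a gain if different codewords have their kernels in different positions. The second part of the proof excludes that. Such a code would give a near-perfect packing made of two parts that rarely share $t-1$ symbols, and we show that near-perfect packings with long blocks cannot be split in this way.

Theorem~\ref{thm:lower} is not always tight. Our last result determines the constant asked for in \cite{BEN} at length $4$.

\begin{proposition}\label{pro:four}
For every $q$, $9\lfloor q/3\rfloor\le M_{2,4}(q)\le3q$.
\end{proposition}

\subsection{Outline of the paper}

\noindent Section~\ref{sec:pre} collects our tools, including the isoperimetric inequality (Lemma~\ref{lem:split}). Theorem~\ref{thm:lower} is proved in Section~\ref{sec:low}, Theorem~\ref{thm:upper} and Proposition~\ref{pro:all} in Section~\ref{sec:upp}, and Proposition~\ref{pro:four} in Section~\ref{sec:four}. Section~\ref{sec:lem} proves Lemma~\ref{lem:split}, and Section~\ref{sec:con} records what is left open.

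\section{Preliminaries}\label{sec:pre}

\subsection{Coalitions and sunflowers}

\noindent For sets $A_1,\ldots,A_k\s[n]$ with union $U$, put
$$\Phi(A_1,\ldots,A_k)=(k+1)|U|-\sum_{i=1}^k|A_i|.$$
A position lying in exactly $m\ge1$ of the sets contributes $k+1-m$ to $\Phi$. Also,
\begin{equation}\label{eq:phi}
\Phi(A_1,\ldots,A_k)\ge n\quad\Longleftrightarrow\quad\sum_{i=1}^k(|U|-|A_i|)\ge n-|U|.
\end{equation}
Given words $x^1,\ldots,x^k$, a position $j$ is {\it private} to $x^i$ if $x^i_j\ne x^{i'}_j$ for all $i'\ne i$.

\begin{lemma}\label{lem:frame}
Let $x^1,\ldots,x^k$ be words different from $z$, let $A_i=A(z,x^i)$, and let $U=\bigcup_iA_i$. Suppose that $[n]\sm U$ can be partitioned into possibly empty sets $D_1,\ldots,D_k$ such that $|D_i|\le|U|-|A_i|$ and every position of $D_i$ is private to $x^i$. Then $\{x^1,\ldots,x^k\}$ frames $z$.
\end{lemma}

\begin{proof}
Let $y$ equal $z$ on $U$ and $x^i$ on $D_i$. Then $y$ is a descendant, and $|A(y,x^i)|=|A_i|+|D_i|\le|U|=|A(y,z)|$ for each $i$.
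\end{proof}

\begin{definition}
Let $\C\s[q]^n$ and $L=2kn+1$. A set $B\subsetneq[n]$ is a {\it core} of $z\in\C$ if $z$ belongs to a set of $L+1$ codewords, any two of which agree exactly on $B$. The codeword $z$ is {\it regular} if every $(t-1)$-subset of $[n]$ is contained in a core of $z$.
\end{definition}

\begin{lemma}\label{lem:regular}
All but at most $\binom{n}{t-1}n!L^nq^{t-1}$ codewords are regular.
\end{lemma}

\begin{proof}
Fix a $(t-1)$-set $I$ and the symbols on it. Consider the codewords that carry these symbols and have no core containing $I$. If there were more than $n!L^n$, the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, applied to the sets $\{(i,x_i):i\in[n]\}$, would give $L+1$ of them that pairwise agree on exactly the same set. This set contains $I$ and is a core of each of them, a contradiction. Now sum over all choices of $I$ and its symbols.
\end{proof}

\begin{lemma}\label{lem:select}
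Let $z,w^1,\ldots,w^k\in\C$, and let $B_i$ be a core of $w^i$ for each $i$. For $i=1$ we also allow $B_1=[n]$, provided that $w^1\ne z$. Then there are $x^1,\ldots,x^k\in\C\sm\{z\}$ such that, for each $i$, $A(z,x^i)=A(z,w^i)\cap B_i$ and every position outside $B_i$ is private to $x^i$.
\end{lemma}

\begin{proof}
We choose the words in order, taking $x^1=w^1$ if $B_1=[n]$. If $B_i$ is a core, there are $L$ candidates that equal $w^i$ on $B_i$ and pairwise differ in every other position. We require $x^i$ to differ from $z,w^1,\ldots,w^k,x^1,\ldots,x^{i-1}$ in every position outside $B_i$. This excludes at most $2kn<L$ candidates, and it gives $x^i\ne z$ and the stated agreement set.

Let $j\notin B_i$ and $i'\ne i$. If $i'<i$, or if $j\in B_{i'}$, then $x^i_j\ne x^{i'}_j$ by the choice of $x^i$. Otherwise the same holds by the choice of $x^{i'}$.
\end{proof}

\begin{corollary}\label{cor:phi}
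Let $z\ne x$ be words of a $k$-traceability code, and let $B_2,\ldots,B_k$ be cores of $z$. Then $\Phi(A(z,x),B_2,\ldots,B_k)<n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:select} with $w^1=x$, $B_1=[n]$ and $w^2=\cdots=w^k=z$. In each position outside $B_2\cup\cdots\cup B_k$, the resulting words have $k$ distinct symbols. If $\Phi\ge n$, they frame $z$ by \eqref{eq:phi} and Lemma~\ref{lem:frame}.
\end{proof}

\subsection{Packings of partial words}

\noindent Let $X$ be a finite set of positions. A {\it point} is a pair $(i,a)\in X\times[q]$, and a {\it partial word} is a set of points with distinct positions. A {\it $t$-packing} is a family of partial words, each of size at least $t$, any two of which share at most $t-1$ points. A family {\it covers} a set of points if one of its members contains that set.

The next lemma is the case of a clique in the multipartite packing lemma of Liu, Ma and Shangguan \cite{LMS}.

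\begin{lemma}\label{lem:pack}
For fixed $|X|\ge N\ge t\ge1$, there is a $t$-packing consisting of $(1-o(1))\binom{|X|}{t}q^t/\binom Nt$ partial words of size $N$.
\end{lemma}

\begin{proof}
The case $N=t$ is trivial. Otherwise, form the $\binom Nt$-uniform hypergraph whose vertices are the partial words of size $t$, with an edge $\binom Wt$ for each partial word $W$ of size $N$. It is regular of degree $\binom{|X|-t}{N-t}q^{N-t}$, and its codegrees are $O(q^{N-t-1})$. By the theorem of Frankl, R\"odl and Pippenger (see \cite[Section 4.7]{AS}), a $\Delta$-regular hypergraph of fixed uniformity with $\Delta\to\infty$ and codegrees $o(\Delta)$ has a matching covering a $1-o(1)$ fraction of its vertices. Such a matching is the required packing.
\end{proof}

Our main lemma says that each part of a packing with long members either has a large boundary with the other part, or is accompanied by a proportionate amount of uncovered space. It is proved in Section~\ref{sec:lem}.

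\begin{lemma}\label{lem:split}
Let $t\ge2$ and $|X|\ge N\ge10^5t$. Let a $t$-packing on $X$, all of whose members have size at least $N$, be partitioned into $\cA$ and $\cB$. Choose a uniformly random sequence $p_1,\ldots,p_t,p^*$ of points with distinct positions, and put $T=\{p_1,\ldots,p_t\}$ and $T^*=\{p_1,\ldots,p_{t-1},p^*\}$. Define
\begin{gather*}
\alpha=\Pr[\cA\text{ covers }T],\qquad \omega=\Pr[\cA\cup\cB\text{ does not cover }T],\\
\gamma=\Pr[\cA\text{ covers }T\text{ and }\cB\text{ covers }T^*].
\end{gather*}
If $\alpha\le4/5$, then $\omega+\gamma\ge\alpha/(2\cdot10^6)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:low}

\noindent Appending a constant position preserves traceability, and $n'\le n$. So it suffices to construct a code of length $n'$.

Apply Lemma~\ref{lem:pack} with $X=[n']$, $N=n'-s+1\ge t$ and the alphabet $[q-1]$. Complete each partial word by writing the symbol $q$ in its $s-1$ empty positions. A reserved symbol plays the same role in the examples of \cite{BEN,ON}. The resulting code $\C$ has the required size.

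Let $y$ be a descendant of a set $P$ of at most $k$ codewords, and let $z\in\C\sm P$. Outside the $s-1$ positions in which $z$ has the symbol $q$, each member of $P$ agrees with $z$ at most $t-1$ times. Hence $|A(y,z)|\le k(t-1)+s-1$. On the other hand, some $x\in P$ has $|A(y,x)|\ge\lceil n'/k\rceil=k(t-1)+s$. Thus $P$ does not frame $z$. \qed

\section{Proofs of Theorem~\ref{thm:upper} and Proposition~\ref{pro:all}}\label{sec:upp}

\noindent In this section $\rho\le k$ and $\C\s[q]^n$ is a $k$-traceability code.

Suppose first that $t=1$, so that $n\le k$. If $|\C|>q$, choose in each position $i$ a symbol $y_i$ used by at least two codewords, and let $z$ be a codeword nearest to $y$. Then $y$ is a descendant of at most $n$ codewords other than $z$, and these frame $z$. Hence $|\C|\le q$, which proves both results for $t=1$. From now on let $t\ge2$.

\begin{lemma}\label{lem:kernel}
Every regular $z\in\C$ has a set $K_z\s[n]$, called its kernel, with $|K_z|\le\rho-1$ and the following properties.
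\begin{itemize}
\item[(a)] $|A(z,x)\sm K_z|\le t-1$ for every $x\in\C\sm\{z\}$.
\item[(b)] Call a $(t-1)$-set $I\s[n]\sm K_z$ \emph{open} for $z$ if some regular $w\in\C$ satisfies $I\s A(z,w)$ and $K_z\not\s A(z,w)$. Then there are no $k-1$ pairwise disjoint open sets.
\end{itemize}
\end{lemma}

\begin{proof}
By an agreement set we mean a set $A(z,x)$ with $x\in\C\sm\{z\}$. Cores are cores of $z$ unless stated otherwise, and every core is an agreement set. Let $t-1+\kappa$ be the largest size of an agreement set, where $\kappa\ge0$ by regularity. Call the agreement sets of this size {\it full}.

Start with a full set $A_1$ and choose cores $A_2,\ldots,A_k$ in turn, each containing $t-1$ positions not yet covered, or all uncovered positions if fewer remain. The latter alternative would give $U=[n]$ and $\Phi\ge(k+1)n-kn=n$, contrary to Corollary~\ref{cor:phi}. Thus $|U|\ge k(t-1)+\kappa$, and
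\begin{equation}\label{eq:greedy}
n>\Phi(A_1,\ldots,A_k)\ge(k+1)\big(k(t-1)+\kappa\big)-k(t-1+\kappa)=k^2(t-1)+\kappa.
\end{equation}
Hence $\kappa\le\rho-1$. If some core had $t$ positions outside $A_1$, taking it as $A_2$ would raise the lower bound in \eqref{eq:greedy} by $k+1>\rho$. Therefore
\begin{equation}\label{eq:outside}
|B\sm A|\le t-1\quad\text{for every core $B$ and every full set $A$.}
\end{equation}
If $\kappa=0$, then $K_z=\emptyset$ has both properties. So assume $\kappa\ge1$, and fix a full set $A_0$. We claim:
\begin{itemize}
\item[$(*)$] among any $k-1$ pairwise disjoint $(t-1)$-sets outside $A_0$, one lies in a full core.
\end{itemize}
Otherwise each lies in a core of size at most $t-2+\kappa$. For $A_0$ and these cores, the computation in \eqref{eq:greedy} gives $\Phi\ge k^2(t-1)+\kappa+k-1\ge n$, a contradiction.

By $(*)$ and \eqref{eq:outside}, there is a full core $B_0$ with $|B_0\sm A_0|=t-1$. Put $K=K_z=A_0\cap B_0$ and $Z=A_0\cup B_0$, so that $|K|=\kappa$ and $|Z|=2(t-1)+\kappa$. Applying \eqref{eq:outside} to both $A_0$ and $B_0$, we see that for every $(t-1)$-set $P$ outside $Z$,
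\begin{equation}\label{eq:between}
\text{every core containing $P$ is a subset of $P\cup K$.}
\end{equation}

To prove (a), suppose that an agreement set $A$ has $|A\sm K|\ge t$. We have $|Z\cup A|\le3(t-1)+2\kappa$. Since $\kappa+1\le\rho\le k$,
$$n-|Z\cup A|-(k-1)(t-1)\ge(k-2)(k+1)(t-1)-(\kappa-1)\ge0.$$
So we can choose pairwise disjoint $(t-1)$-sets $P_2,\ldots,P_k$ outside $Z\cup A$, and cores $B_i\supseteq P_i$. By \eqref{eq:between}, each position of $(A\sm K)\cup P_2\cup\cdots\cup P_k$ lies in exactly one of $A,B_2,\ldots,B_k$. Hence $\Phi(A,B_2,\ldots,B_k)\ge k\big(t+(k-1)(t-1)\big)\ge n$, contrary to Corollary~\ref{cor:phi}.

To prove (b), suppose that $I_2,\ldots,I_k$ are pairwise disjoint open sets, with regular witnesses $w^2,\ldots,w^k$. Since $n\ge2k(t-1)+\kappa$, there are $k-1$ pairwise disjoint $(t-1)$-sets outside $Z\cup I_2\cup\cdots\cup I_k$. By $(*)$ and \eqref{eq:between}, for one of them, say $P$, the set $B_1=P\cup K$ is a core of $w^1:=z$. For $i\ge2$, let $B_i$ be a core of $w^i$ containing $I_i$. The bound $\kappa\le\rho-1$, applied to the regular word $w^i$, gives $|B_i\sm I_i|\le k-1$.

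Take $x^1,\ldots,x^k$ from Lemma~\ref{lem:select}, and let $A_i=A(z,x^i)$. Then $A_1=P\cup K$, and (a) shows that $I_i\s A_i\subsetneq I_i\cup K$ for $i\ge2$. The union $U$ of these sets has size $k(t-1)+\kappa$, so $\Phi(A_1,\ldots,A_k)\ge k^2(t-1)+\kappa+k-1\ge n$. Give $x^i$ the capacity $|U|-|A_i|$. By \eqref{eq:phi}, the total capacity is at least $n-|U|$, and the capacity of $x^1$ is $(k-1)(t-1)\ge k-1$.

We want to assign each position outside $U$ to a word to which it is private, within these capacities. To check Hall's condition, let $Y\s[n]\sm U$ be nonempty. If each $x^i$ has a private position in $Y$, the total capacity is available to $Y$. Otherwise $Y\s B_i\sm I_i$ for some $i\ge2$. Then $|Y|\le k-1$, and the capacity of $x^1$ suffices, because every position outside $U$ is private to $x^1$. So the assignment exists, and $z$ is framed by Lemma~\ref{lem:frame}, a contradiction.
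\end{proof}

Let $\C_0$ be the set of regular codewords. By Lemma~\ref{lem:regular}, $|\C|\le|\C_0|+O(q^{t-1})$.

\begin{proof}[Proof of Proposition~\ref{pro:all}]
By Lemma~\ref{lem:kernel}(a), each $z\in\C_0$ contains at least $\binom{n-\rho+1}{t}$ partial words of size $t$ that lie in no other codeword. There are $\binom ntq^t$ partial words of size $t$, which gives the bound. For $\rho=1$ it matches Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose for a contradiction that $|\C_0|>q^t$. Give each $z\in\C_0$ the label $\lambda(z)=\{(i,z_i):i\in K_z\}$. We define a partition $\C_0=\C_1\cup\C_2$ and a set $K^*\s[n]$ in one of two ways.

\smallskip\noindent{\it Case 1: more than half of $\C_0$ has the same label $\lambda^*$.} Let $K^*$ be the set of positions of $\lambda^*$, and let $\C_2=\{w\in\C_0:\lambda(w)\s\lambda^*\}$.

\smallskip\noindent{\it Case 2: there is no such label.} Let $K^*=\emptyset$. List the labels in non-increasing order of size, and put their classes into $\C_1$ in this order, stopping as soon as $|\C_1|\ge|\C_0|/4$.

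\smallskip
In both cases $|\C_2|\ge|\C_0|/4$, and
\begin{equation}\label{eq:labels}
\lambda(z)\not\s\lambda(w)\quad\text{for all }z\in\C_1,\ w\in\C_2.
\end{equation}
Let $X=[n]\sm K^*$ and $W_z=\{(i,z_i):i\in X\sm K_z\}$ for $z\in\C_0$. By Lemma~\ref{lem:kernel}(a), these partial words form a $t$-packing. Moreover,
\begin{equation}\label{eq:size}
|W_z|\ge n-2(k-1)\ge(k^2-2k)(t-1)\ge10^5t.
\end{equation}
Put $\cA=\{W_z:z\in\C_1\}$ and $\cB=\{W_z:z\in\C_2\}$. We estimate the quantities in Lemma~\ref{lem:split}.

Let $\epsilon=3/k$. The positions of $T$ meet $K_z$ with probability at most $(k-1)t/|X|\le\epsilon$. Hence
$$(1-\epsilon)q^{-t}\le\Pr[T\s W_z]\le q^{-t},$$
with equality on the right for all $z\in\C_2$ in Case 1. The events $T\s W_z$ are pairwise disjoint. Since $|\C_0|>q^t$, it follows that $\C_1\ne\emptyset$ in Case 1, and this is clear in Case 2. Thus $\alpha\ge(1-\epsilon)|\C_1|q^{-t}>0$. Also, $\cB$ covers $T$ with probability at least $(1-\epsilon)/4\ge1/5$, so $\alpha\le4/5$.

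In both cases at most $4|\C_1|$ words $z\in\C_0$ have $\Pr[T\s W_z]<q^{-t}$. Therefore
$$\omega\le\sum_{z\in\C_0}\big(q^{-t}-\Pr[T\s W_z]\big)\le4\epsilon|\C_1|q^{-t}\le\frac{4\epsilon\alpha}{1-\epsilon}\le\frac{13\alpha}{k}.$$

To bound $\gamma$, condition on $T\s W_z$ with $z\in\C_1$. The set $I$ of positions of $p_1,\ldots,p_{t-1}$ is then a uniformly random $(t-1)$-subset of $X\sm K_z$. Suppose that $T^*\s W_w$ with $w\in\C_2$. Then $A(z,w)\sm K_w=I$, by Lemma~\ref{lem:kernel}(a) applied to $w$. If $K_z\s A(z,w)$, this forces $K_z\s K_w$ and so $\lambda(z)\s\lambda(w)$, contrary to \eqref{eq:labels}. Hence $I$ is open for $z$.

By \eqref{eq:size}, we can choose $k^2-2k$ pairwise disjoint $(t-1)$-subsets of $X\sm K_z$ uniformly at random. By Lemma~\ref{lem:kernel}(b), at most $k-2$ of them are open. So $I$ is open with probability at most $1/k$, and $\gamma\le\alpha/k$.

Altogether $\omega+\gamma\le14\alpha/k<\alpha/(2\cdot10^6)$, contradicting Lemma~\ref{lem:split}.
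\end{proof}

\section{Proof of Proposition~\ref{pro:four}}\label{sec:four}

\noindent Any two of the nine words of the tetracode $\{(a,b,a+b,a-b):a,b\in\mathbb F_3\}$ agree in exactly one position. Take $\lfloor q/3\rfloor$ copies of it on disjoint alphabets. A descendant of two words from the same copy agrees with one of them in at least three positions, and with any other codeword in at most two. A descendant of two words from different copies agrees with one of them in at least two positions, and with any other codeword in at most one. This proves the lower bound.

For the upper bound, let $\C\s[q]^4$ be a $2$-traceability code, and let $a$ be the largest number of positions in which two distinct codewords agree. We permute positions freely.

\smallskip\noindent{\it Case $a=3$.} Let $A(z,x)=\{1,2,3\}$, and suppose that $w\in\C$ differs from $z$ in one of these positions. Exchanging $z$ and $x$ if necessary, we have $w_4\ne x_4$. Then $(z_1,z_2,z_3,w_4)$ shows that $\{x,w\}$ frames $z$. So all codewords agree on $\{1,2,3\}$, and $|\C|\le q$.

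\smallskip\noindent{\it Case $a=2$.} Let $A(z,x)=\{1,2\}$. If $w\in\C$ differs from $z$ in both positions, let $y=(z_1,z_2,w_3,w_4)$. We may assume that $|A(y,z)|\ge|A(y,x)|$, and then $\{x,w\}$ frames $z$. Hence $\C=\C_1\cup\C_2$, where $\C_i=\{w\in\C:w_i=z_i\}$.

Deleting position $i$ from $\C_i$ leaves a $2$-traceability code of length $3$ in which any two words agree at most once. If a word $u$ of this code agreed with another word $v$ in position $1$ and with another word $v'$ in position $2$, then $(u_1,u_2,v_3)$ would show that $\{v,v'\}$ frames $u$. So each word has at least two points that lie in no other word. Thus $2|\C_i|\le3q$, and $|\C|\le3q$.

\smallskip\noindent{\it Case $a\le1$.} Let $m_i(z)=|\{x\in\C:x_i=z_i\}|$. Since $\sum_{z\in\C}\sum_{i=1}^4 1/m_i(z)\le4q$, it suffices to show that each inner sum is at least $4/3$. This is clear if at most one $m_i(z)$ exceeds $1$. Otherwise we show that $m_i(z)\le3$ for every $i$.

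By symmetry, it is enough to bound $m_1(z)$ when some $w\ne z$ has $w_2=z_2$. Each $x\ne z$ with $x_1=z_1$ must agree with $w$ in position $3$ or $4$, or else $(z_1,z_2,x_3,w_4)$ shows that $\{x,w\}$ frames $z$. Since $a\le1$, two such words $x$ cannot use the same position. Hence $m_1(z)\le3$. \qed

\section{Proof of Lemma~\ref{lem:split}}\label{sec:lem}

\noindent We reveal the points of $T$ one at a time. For $0\le j\le t$, let $u_j$, $v_j$ and $e_j$ be the conditional probabilities, given $p_1,\ldots,p_j$, that $T$ is covered by $\cA$, covered by $\cB$, and uncovered, respectively. These are martingales with $u_j+v_j+e_j=1$, $u_0=\alpha$ and $e_0=\omega$. Write $D=N-t+1$ and $\xi_+=\max\{\xi,0\}$.

The key point is that long members prevent $u_j$ and $v_j$ from rising quickly. The proof iterates a Cauchy--Schwarz inequality, in the manner of the Moon--Moser inequalities for clique counts \cite{MM}.

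\begin{claim}\label{claim}
Let $j\le t-2$, and condition on any values of $p_1,\ldots,p_j$. Then the following statements hold, and so do their analogues for $v$.
\begin{itemize}
\item[(i)] $\E[(u_{j+1}-u_j)_+^2]\le 4/D+4/(t-j)^2$.
\item[(ii)] If $u_j\le0.8$, then $\Pr[u_{j+1}>0.9]\le100u_j/D$.
\end{itemize}
\end{claim}

\begin{proof}
All expectations are conditional on $p_1,\ldots,p_j$. Put $d=t-j$, $y_i=p_{j+i}$ and $u=u_j$. Let $\chi$ be the indicator of the event that $\cA$ covers $T$, and write $u_{j+1}=f(y_1)$. For a nonnegative function $\varphi$ on the points in the unused positions, and for $0\le r\le d$, put
$$a=\E[\varphi(y_1)],\qquad b=\E[\varphi(y_1)^2],\qquad \Pi_r=\prod_{i=1}^r\varphi(y_i),\qquad M_r=\E[\chi\Pi_r].$$

We use Maclaurin's inequality: the average product of $r$ distinct terms of a nonnegative sequence is at most the $r$-th power of its mean. Applied to the means of $\varphi$ on the unused positions, it gives
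\begin{equation}\label{eq:mac}
M_r\le\E[\Pi_r]\le a^r.
\end{equation}
For $r<d$, conditioning first on $y_{r+1}$ gives in the same way
\begin{equation}\label{eq:mac2}
\E[\Pi_r\varphi(y_{r+1})^2]\le b\Big(\frac{|X|-j}{|X|-j-1}\,a\Big)^r\le2ba^r.
\end{equation}

Next, for $r\le d-2$ and every real $c$, we have
\begin{equation}\label{eq:psd}
M_{r+2}-2cM_{r+1}+c^2M_r\ge-\frac1D\,\E[\chi\Pi_r\varphi(y_{r+1})^2].
\end{equation}
Indeed, the left side equals $\E[\chi\Pi_r(\varphi(y_{r+1})-c)(\varphi(y_{r+2})-c)]$. If $\chi=1$, then $T$ lies in a unique $W\in\cA$. Given $W$ and $y_1,\ldots,y_r$, the pair $(y_{r+1},y_{r+2})$ is a uniformly random pair of distinct points among the remaining $R=|W|-j-r\ge D+1$ points of $W$. If $\varphi$ has mean $\mu$ and variance $\sigma^2$ on these points, then $(\varphi(y_{r+1})-c)(\varphi(y_{r+2})-c)$ has mean
$$(\mu-c)^2-\frac{\sigma^2}{R-1}\ge-\frac{\mu^2+\sigma^2}{D}.$$
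Multiplying by $\Pi_r$ and averaging proves \eqref{eq:psd}.

For (i), take $\varphi=(f-u)_+$. We must bound $b$, and we may assume $a>0$. Let $g_r=M_r/a^r$, which lies in $[0,1]$ by \eqref{eq:mac}. Since $M_0=u$ and $M_1=\E[f(y_1)\varphi(y_1)]=ua+b$, we have $g_1-g_0=b/a$. By \eqref{eq:mac2}, and \eqref{eq:psd} with $c=a$,
$$g_{r+2}-2g_{r+1}+g_r\ge-\frac{2b}{Da^2}\qquad(0\le r\le d-2).$$
Summing twice gives, for $1\le r\le d$,
$$1\ge g_r\ge\frac{rb}{a}\Big(1-\frac{r-1}{Da}\Big).$$
Take $r=\min\{d,\lfloor Da/2\rfloor+1\}$, so that $b\le2a/r$. If $r=d$, then $a\le\sqrt b$ yields $b\le4/d^2$. Otherwise $r>Da/2$, and $b\le4/D$.

For (ii), let $\varphi$ be the indicator of $f>0.9$. We must bound $a$, and we may assume $a>0$, which implies $u>0$. Here $0.9a\le M_1\le a$. By \eqref{eq:mac}, and \eqref{eq:psd} with $r=0$ and $c=M_1/u$,
$$a^2\ge M_2\ge\frac{M_1^2}{u}-\frac{M_1}{D}\ge\frac{0.81a^2}{u}-\frac aD.$$
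Hence $a\le u/((0.81-u)D)\le100u/D$. The proofs for $v$ are the same, with $\cB$ in place of $\cA$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $h(u)=(u-0.9)_+^2$. Then $h(u_0)=0$ and $\E[h(u_t)]=\alpha/100$. Also $0\le h\le1/100$ on $[0,1]$, and
\begin{equation}\label{eq:taylor}
h(u+\xi)\le h(u)+h'(u)\xi+\xi^2.
\end{equation}
Put $m=\min\{t,3000\}$. We bound the growth of $\E[h(u_j)]$ separately in the first $t-m$ steps and in the last $m$ steps.

Let $j<t-m$, and condition on $p_1,\ldots,p_j$. If $u_j\le0.8$, then by Claim~\ref{claim}(ii) the expected increase of $h$ is at most $u_j/D$. If $u_j>0.8$, then by \eqref{eq:taylor} it is at most the expectation of $(u_{j+1}-u_j)^2$. Since the three martingales sum to $1$,
$$(u_{j+1}-u_j)^2\le(u_{j+1}-u_j)_+^2+2(v_{j+1}-v_j)_+^2+2(e_{j+1}-e_j)^2.$$
Markov's inequality gives $\Pr[u_j>0.8]\le5\alpha/4$. Using Claim~\ref{claim}(i) and removing the conditioning, we obtain
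$$\E[h(u_{j+1})-h(u_j)]\le\alpha\Big(\frac{16}{D}+\frac{15}{(t-j)^2}\Big)+2\,\E[(e_{j+1}-e_j)^2].$$
Martingale increments are orthogonal, so $\sum_j\E[(e_{j+1}-e_j)^2]\le\E[e_t^2]=\omega$. Every $j$ with $0\le j<t-m$ satisfies $t-j>3000$. Therefore
\begin{equation}\label{eq:early}
\E[h(u_{t-m})]\le\alpha\Big(\frac{16t}{D}+\frac{15}{3000}\Big)+2\omega.
\end{equation}

For the last steps, let $J=(p_1,\ldots,p_{t-m})$, and let $Y,Y'$ be two conditionally independent choices of the remaining $m$ points given $J$. By \eqref{eq:taylor},
$$\E[h(u_t)-h(u_{t-m})]\le\E[(u_t-u_{t-m})^2]=\Pr[\cA\text{ covers }J\cup Y\text{ but not }J\cup Y'].$$
Choose a uniformly random sequence $Y''$ of $m$ points in distinct positions not used by $J$, $Y$ or $Y'$. The distribution is invariant under permuting the positions and the symbols in each position. So each of $(J,Y,Y'')$ and $(J,Y',Y'')$ is a uniformly random sequence of points with distinct positions.

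Pass from $J\cup Y$ to $J\cup Y''$, and then to $J\cup Y'$, replacing one point at a time in the order of the sequences. Each of the $2m$ consecutive pairs of sets is distributed as $(T,T^*)$. The probability that $\cA$ covers $T$ but not $T^*$ is at most $\omega+\gamma$. By the union bound,
\begin{equation}\label{eq:late}
\E[h(u_t)-h(u_{t-m})]\le6000(\omega+\gamma).
\end{equation}

Finally, $16t/D<0.001$. Adding \eqref{eq:early} and \eqref{eq:late} gives $0.01\alpha\le0.006\alpha+6002(\omega+\gamma)$, and so $\omega+\gamma\ge\alpha/(2\cdot10^6)$.
\end{proof}

\section{Concluding remarks}\label{sec:con}

\noindent We have found, for all large $k$, the lengths at which Reed--Solomon codes are asymptotically optimal $k$-traceability codes. Theorem~\ref{thm:lower} and Lemma~\ref{lem:kernel} hold for every $k\ge2$, and the assumption $k\ge10^8$ is needed only to apply Lemma~\ref{lem:split}. When $\rho>k$ we have shown that a constant factor can be gained, but we have determined the best factor only for $(k,n)=(2,4)$.

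\begin{question}
Does Corollary~\ref{cor} hold for every $k\ge2$? Is the bound in Theorem~\ref{thm:lower} asymptotically tight for every $k\ge3$?
\end{question}

\end{document}
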